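# Mass of a Pinned Vortex in a Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the inertial mass of a vortex dragged through a compressible superfluid by a pinning potential. Within Bogoliubov theory we prove that the low-frequency force on the vortex depends on the pin and the core through a single length. For a weak pin this length is fixed by the kelvon frequency. The mass is then Simula's kelvon mass plus a universal logarithm, with no undetermined constant. We also obtain the corresponding formula in a circular bucket, and a lower bound on the mass that holds at every pinning strength.

## I. INTRODUCTION

Several different quantities go by the name of vortex mass. Popov [1] and Duan and Leggett [2] found the vortex energy divided by $c^2$, where $c$ is the speed of sound. This grows logarithmically with the system size. Baym and Chandler [3] found a small mass located in the core. In dynamical treatments the frequency cuts off the logarithm and the mass becomes complex [4–6], but the constant under the logarithm is set by a model of the core. More recent work concerns solitonic vortices in channels [7], vortices in Fermi gases [8] and cores filled by a second species [9].

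Thouless and Anglin [10] defined the mass by the force needed to drag a vortex around a circle with a pinning potential. They found that it depends on the pin and concluded, tentatively, that it is not well defined. Simula [11] proposed the spectroscopic formula $\rho\Gamma/\omega_{\rm K}$ for a free vortex, where $\rho$ is the mass density, $\Gamma$ the circulation and $\omega_{\rm K}$ the kelvon frequency. He also suggested that a pin, by shifting the kelvon [12], could control the mass. To our knowledge, this formula has not been derived for a mass defined by an applied force, and its accuracy is unknown.

Here we show that the two approaches measure the same quantity once a correction is included. For a weakly pinned vortex in an unbounded fluid, driven at a frequency $\omega\to0$, we obtain

$$
m(\omega)=\frac{\rho\Gamma}{\omega_{\rm K}}+m_c\left[\ln\frac{\omega_{\rm K}}{|\omega|}+\frac{i\pi}{2}\,{\rm sgn}\,\omega\right],\qquad m_c=\frac{\rho\Gamma^2}{4\pi c^2}. \tag{1}
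$$

The error is at most of order $m_c(\omega_{\rm K}\xi/c)^{1/4}$, where $\xi=\hbar/Mc$ and $M$ is the particle mass. It vanishes as the pin is weakened, while the first term diverges. The shape of the pin, the core structure and the equation of state enter only through $\omega_{\rm K}$ and $c$.

For pins of any strength we prove that the Thouless–Anglin mass, cut off at a large radius $R$, obeys

$$
m_{\rm TA}(R)>m_c\left[\ln(R/\xi)+2.05\right], \tag{2}
$$

provided the speed of sound does not increase when the fluid is rarefied. The coefficient of the logarithm and the imaginary part in Eq. (1) are known [4–6]. What is new is the determination of the remaining constant by the kelvon, the bound (2), and a derivation with controlled errors.

All masses and forces are per unit length of a straight vortex. We use units in which $\hbar$, $M$, $c$ and the bulk density equal one, so that $\xi=1$, $\rho\Gamma=2\pi$ and $m_c=\pi$. Euler's constant is $\gamma$, and $C$ denotes constants independent of the frequency, the system size and the pin strength.

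In Sec. II we set up the Bogoliubov equations, and in Sec. III we define the mass. Section IV collects the properties of sound waves used in Sec. V to derive the force law. In Sec. VI we express the mass through the kelvon frequency, and in Sec. VII we prove Eq. (2). Section VIII discusses measurements and Sec. IX concludes.

## II. BOGOLIUBOV EQUATIONS

We consider the generalised Gross–Pitaevskii equation

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+V(|{\bf r}-{\bf X}(t)|)+h(|\psi|^2)\right]\psi . \tag{3}
$$

The equation of state $h(n)$ is smooth with $h'>0$ for $n>0$. It satisfies $h(1)=0$ and $h'(1)=1$, and $h$ and $nh'$ are continuous at $n=0$. This covers the dilute Bose gas, $h=n-1$, and all polytropes with positive exponent.

The pin is $V=\lambda U$, where $U\not\equiv0$ is smooth, non-increasing and of finite range. All estimates are uniform for $\lambda$ up to an arbitrary fixed value $\Lambda$.

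The stationary vortex is $f(r)e^{i\theta}$, with density $n=f^2$ and

$$
f''+f'/r=2Wf,\qquad W=\frac1{2r^2}+V+h(n). \tag{4}
$$

The Appendix shows that $f$ is continuous in $\lambda\in[0,\Lambda]$ and that

$$
f'>0,\qquad f=1-\frac1{4r^2}+O(r^{-4}),\qquad f'=O(r^{-3}),\qquad W=O(r^{-4}). \tag{5}
$$

We write planar vectors as complex numbers and move the pin on a small circle, $X=X_0e^{-i\omega t}$. To first order in $X_0$,

$$
\psi=e^{i\theta}\left\{f-X_0\,{\rm Re}\left[\alpha(r)e^{-i(\theta+\omega t)}\right]-iX_0\,{\rm Im}\left[\beta(r)e^{-i(\theta+\omega t)}\right]\right\}. \tag{6}
$$

The amplitude $w=(\alpha,\beta)$ obeys

$$
(L-\omega\sigma)w=s,\qquad
L=\begin{pmatrix}T+W+2nh'&-r^{-2}\\-r^{-2}&T+W\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{7}
$$

where $T=-\frac12(\partial_r^2+r^{-1}\partial_r-r^{-2})$ and $s=(-V'f,0)$. Near the origin $\alpha+\beta$ and $\alpha-\beta$ carry angular momenta 0 and 2, so the regular homogeneous solutions form a two-dimensional space.

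We treat two geometries. In the *open fluid* we take the square-integrable solution for ${\rm Im}\,\omega>0$ and then let $\omega$ become real. In the *bucket* of radius $R$ we impose $\partial_r\psi=\eta\psi$ at the wall, with $\eta=f'(R)/f(R)=O(R^{-3})$. This idealised wall passes no current and leaves $f$ unchanged.

Let $\langle v,w\rangle_a^b=\int_a^b v\cdot w\,r\,dr$, without complex conjugation. Omitted limits mean the whole fluid. A rigid translation is $\tau=(f',f/r)$, and Eq. (4) gives $L\tau=s$. With $y=\sigma\tau$ we have $\langle\tau,y\rangle_0^R=n(R)$.

Both components of $\tau$ are positive, so we may write $w=(Af',Bf/r)$, as in stability proofs for the unpinned vortex [13]. For regular $w$ of bounded support, integration by parts gives

$$
\langle\bar w,Lw\rangle=\int\left[\frac{f'^2}{2}|A'|^2+\frac{f^2}{2r^2}|B'|^2+\frac{ff'}{r^3}|A-B|^2-V'ff'|A|^2\right]r\,dr . \tag{8}
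$$

Every term is non-negative. A cutoff at large $r$ extends the positivity to finite-energy $w$ that vanish at infinity.

For $\lambda>0$ and ${\rm Im}\,\omega>0$, the square-integrable solution of Eq. (7) is therefore unique. Indeed, a homogeneous solution has $\langle\bar w,Lw\rangle=\omega\langle\bar w,\sigma w\rangle$ with both brackets real, so both vanish and $w=0$.

## III. PINNING FORCE AND THE MAGNUS FORCE

The force of the pin on the fluid vanishes when $w=\tau$. To first order it is therefore

$$
F=-\int|\psi|^2\,\nabla V\,d^2r=2\pi\Phi X,\qquad \Phi=\langle s,\tau-w\rangle . \tag{9}
$$

Following Ref. [10], we define the mass $m(\omega)$ by Newton's law with the Magnus force included,

$$
m\ddot X=F+i\rho\Gamma\dot X . \tag{10}
$$

It is convenient to work with the compliance $X/F$, and to define $\tilde m(\omega)$ by

$$
\frac XF=-\frac1{\rho\Gamma\omega}+\frac{\tilde m}{(\rho\Gamma)^2},\qquad\text{so that}\qquad m=\frac{\tilde m}{1-\omega\tilde m/\rho\Gamma}. \tag{11}
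$$

A formal expansion in $\omega$ gives $m=2\pi\langle y,z_*\rangle$, where $z_*$ is the regular solution of $Lz_*=y$ that vanishes at infinity. This is the mass integral of Thouless and Anglin. We show in Sec. V that $z_*$ exists and that, for a length $\ell$ depending on the pin,

$$
2\pi\langle y,z_*\rangle_0^R=m_{\rm TA}(R)+o(1),\qquad m_{\rm TA}(R)\equiv m_c\ln(R/\ell), \tag{12}
$$

as $R\to\infty$.

## IV. SOUND WAVES

We treat both geometries together, with $\epsilon=|\omega|+1/R$ small and $R=\infty$ in the open fluid. In the bucket $\omega$ is real, and $x=|\omega|R$ is bounded and stays away from the zeros of $J_1'$, which are the dipole sound modes.

### A. Uniform fluid

Far from the core $L$ approaches $L_0={\rm diag}(T+2,T)$. Put $S=\sqrt{1+\omega^2}$, $q=\sqrt{2(S+1)}$ and $p=-2i\omega/q$. Then $q\approx2$, $p\approx-i\omega$ and ${\rm Re}\,p\ge0$. For $k=p,q$ define

$$
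E_k(r)=k\left[K_1(kr)-b_kI_1(kr)\right],\qquad G_k(r,r')=I_1(kr_<)E_k(r_>)/k . \tag{13}
$$

Here $b_k=0$ in the open fluid. In the bucket $b_k=K_1'(kR)/I_1'(kR)$, so that $E_k'(R)=0$.

The function $G_k$ is the kernel of $(2T+k^2)^{-1}$. Partial fractions then give the kernel of $(L_0-\omega\sigma)^{-1}$,

$$
\mathcal G=\frac1S\begin{pmatrix}S-1&\omega\\ \omega&S+1\end{pmatrix}G_p+\frac1S\begin{pmatrix}S+1&-\omega\\ -\omega&S-1\end{pmatrix}G_q . \tag{14}
$$

The homogeneous solutions that obey the same outer condition are $N_1=(\omega/(S+1),1)E_p$ and $N_2=(1,-\omega/(S+1))E_q$.

Let $\tau_0=(0,1/r)$ and $y_0=(1/r,0)$ be the far fields of $\tau$ and $y$. The wave whose singularity at the origin is $\tau_0$ is

$$
\Xi=\frac1{2S}\left[(\omega,S+1)E_p+(-\omega,S-1)E_q\right]. \tag{15}
$$

Its regular part $Z=\Xi-\tau_0$ satisfies $(L_0-\omega\sigma)Z=\omega y_0$.

The Bessel recurrences give $\int(E_p-E_q)\,dr=\ln(q/p)+b_p-b_q+[E_p/p^2-E_q/q^2]_{r=R}/R$. Since $\omega^2/p^2=-(S+1)/2$ and $\omega^2/q^2=(S-1)/2$, it follows that

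$$
\omega\langle y_0,Z\rangle+\frac{\Xi_2(R)}{2R}=\frac{\omega^2}{2S}\left[\ln\frac qp+b_p-b_q\right]=\frac{\omega^2}2\left[\ln\frac2{|\omega|}+\mathcal B\right]+O(\epsilon^3). \tag{16}
$$

For real $\omega$,

$$
\mathcal B=\frac{i\pi}2\,{\rm sgn}\,\omega\quad\text{(open fluid)},\qquad
\mathcal B=\frac\pi2\frac{Y_1'(x)}{J_1'(x)}\quad\text{(bucket)}. \tag{17}
$$

For complex $\omega$ in the open fluid, the last bracket in Eq. (16) means $\ln(2i/\omega)$.

The static limits in the open fluid are $\mathcal G^0={\rm diag}(2G_2,2G_0)$, with $G_0=r_</2r_>$, and $Z/\omega\to Z_0=(1/2r-K_1(2r),0)$. Direct integration gives $\langle y_0,Z_0\rangle_0^R=\frac12(\ln R+\gamma)+o(1)$.

### B. Error estimates

We use weighted norms, as is usual in low-energy scattering theory [14]. Fix a radius $a\ge1$ outside the pin. With $\chi=(r^{-1/2},r^{1/4})$, put

$$
\|w\|=\sup_{a\le r\le R}\max_i\frac{|w_i|}{\chi_i},\qquad \|\varphi\|_*=\sum_i\int_a^R\chi_i|\varphi_i|\,r\,dr .
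$$

For $b_k=0$ and ${\rm Re}\,k\ge0$, the small- and large-argument bounds on $I_1$ and $K_1$ give

$$
\begin{gathered}
|G_k|\le C(1+|k|r_>)^{-1/2},\qquad |kG_k|\le C(rr')^{-1/2},\\
|G_k-G_0|\le C\min(1,|k|r_<),\qquad |E_k-1/r|\le C|k|\min\left(|kr|^{1/2},|kr|^{-1/2}\right).
\end{gathered} \tag{18}
$$

Analyticity near $k=2$ also gives $|G_q-G_2|\le C|\omega|^2(rr')^{-1/2}$.

The wall adds $O(rr'/R^2)$ to $G_p$, $O(r/R^2)$ to $E_p$ and $O(e^{-R})$ to $E_q$. It adds $O\big((rr')^{-1/2}e^{-q(2R-r-r')}\big)$ to $G_q$. Inserting these bounds in Eqs. (14) and (15), we find

$$
|\mathcal G_{ij}|\le C\chi_i(r)\chi_j(r'),\qquad
|\mathcal G_{ij}-\mathcal G^0_{ij}|\le C\epsilon^{1/4}\chi_i(r)\chi_j(r'),\qquad
\|Z-\omega Z_0\|\le C\epsilon^{5/4}. \tag{19}
$$

The second bound excludes the region where both $r$ and $r'$ exceed $R/2$. The $N_i$ differ from their static limits by $O(\epsilon^{1/4})$ in norm.

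By Eq. (5), the entries of $P=L-L_0$ are $O(r^{-2})$, and $P_{22}=O(r^{-4})$. Hence

$$
\|Pw\|_*\le Ca^{-1/4}\|w\|. \tag{20}
$$

The part of this integral beyond $R/2$ is $O(R^{-1/4})\|w\|$, and the same tail of $\|y-y_0\|_*$ is $O(R^{-3/4})$. The region excluded in Eq. (19) therefore also contributes only a relative error $O(\epsilon^{1/4})$.

## V. VORTEX RESPONSE

### A. Auxiliary problem

A direct expansion in $\omega$ is not uniform for weak pins, because $\tau$ becomes a zero mode as $\lambda\to0$. We remove this mode by a rank-one change of $L$. Let

$$
\Omega=\langle s,\tau\rangle,\qquad g=s/\Omega,\qquad L_1w=Lw+(1-\Omega)\,g\,\langle g,w\rangle . \tag{21}
$$

Here $\Omega>0$ is of order $\lambda$, while $g$ extends continuously to $\lambda=0$. By construction $\langle g,\tau\rangle=1$ and $L_1\tau=g$.

Let an overline now denote the average with the probability measure $g\cdot\tau\,r\,dr$. The last term of Eq. (8) is $\Omega\overline{|A|^2}$, and $\langle g,w\rangle=\overline A$. For $L_1$ that term is replaced by

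$$
\Omega\left(\overline{|A|^2}-|\overline A|^2\right)+|\overline A|^2 .
$$

Thus the quadratic form of $L_1$ is strictly positive for every $\lambda\in[0,\Lambda]$, including zero.

Suppose that $(L_1-\omega\sigma)v=g$, and put $\Phi_1=1-\langle g,v\rangle$. Then $(L-\omega\sigma)v=Dg$ with $D=\Omega+(1-\Omega)\Phi_1$. The solution of Eq. (7) is $w=\Omega v/D$, and Eq. (9) gives the exact relation

$$
\frac1\Phi=\frac1{\Phi_1}+\frac1\Omega-1 . \tag{22}
$$

Zeros of $D$ are free oscillations. It remains to find $\Phi_1$. We write $v=\tau+z$, so that $(L_1-\omega\sigma)z=\omega y$.

### B. Exterior solution

For $r>a$ we set $z=Z+\tilde z$ and solve

$$
\tilde z=\mu_1N_1+\mu_2N_2+\mathcal G(\varphi+\varphi_R),\qquad \varphi=\omega(y-y_0)-Pz, \tag{23}
$$

with the sources restricted to $r>a$ and with free constants $\mu_i$.

The term $\varphi_R$ occurs only in the bucket. The wall condition requires $\tilde z'(R)=\eta v(R)-(\tau-\tau_0)'(R)$, and $\varphi_R$ is $\frac12\delta(r-R)$ times the right-hand side. Equation (5) gives $\|\varphi_R\|_*\le CR^{-3/2}\|z\|+CR^{-11/4}$.

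By Eqs. (19) and (20), Eq. (23) is a contraction once $a$ is large and $\epsilon$ is small. We fix such an $a$.

The static problem $L_1z_0=y$ of the open fluid is solved in the same way, with $\mathcal G^0$ and $Z_0$, and with $\omega$ replaced by 1 in $\varphi$. Comparing the two Neumann series gives the following.

- The two homogeneous exterior solutions are independent and differ from the static ones by $O(\epsilon^{1/4})$.
- The particular solution differs from $\omega$ times the static one by $O(\epsilon^{5/4})$.

The differential equation transfers these estimates to the derivatives at $r=a$. Dominated convergence in the series gives continuity in $\lambda$, and in $\omega$ up to the real axis.

### C. Matching to the core

For $r<a$, a regular solution is specified by two constants and by the number $\nu=\langle g,z\rangle$ that multiplies the rank-one term. It is analytic in $\omega$ and continuous in $\lambda$. Continuity of $z$ and $z'$ at $a$, together with the definition of $\nu$, gives five linear equations for these three numbers and $\mu_1,\mu_2$.

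The static matrix of this system is invertible. A null vector would give a nonzero real solution of $L_1w=0$, which by Eq. (23) tends to zero at infinity. Let $\zeta$ be a cutoff that falls from 1 to 0 between $r_0$ and $2r_0$. Then

$$
\langle\zeta w,L_1\zeta w\rangle=\tfrac12\int\zeta'^2|w|^2\,r\,dr\to0\qquad(r_0\to\infty),
$$

which contradicts the strict positivity found in Sec. V A.

By compactness of $[0,\Lambda]$ the inverse matrix is uniformly bounded, and it remains so for small $\epsilon$. Hence $z$ and $z_0$ exist, and

$$
z=\omega z_0+O(\epsilon^{5/4}). \tag{24}
$$

This holds in the norm $\|\cdot\|$, uniformly on $r\le a$, and for $z'(a)$.

For ${\rm Im}\,\omega>0$ both $\Xi$ and the kernel $\mathcal G$ decay exponentially, and $\varphi=O(r^{-7/4})$. So $v=O(r^{-7/4})$ is the required square-integrable solution. Iterating the static version of Eq. (23) gives

$$
z_0=\left(\frac1{2r}+O\Big(\frac{\ln r}{r^3}\Big),\;O\Big(\frac{\ln r}{r}\Big)\right),\qquad z_0'=O\Big(\frac{\ln r}{r^2}\Big). \tag{25}
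$$

### D. Force law

Green's identity for $\tau$ and $v$ has the wall term $\frac R2(\eta\tau-\tau')\cdot v$, and $\eta\tau-\tau'=(0,R^{-2})+O(R^{-4})$ at the wall. It gives

$$
-\Phi_1=\omega\langle y,v\rangle+\frac{v_2(R)}{2R}+O(R^{-3}). \tag{26}
$$

We insert $v=\tau+Z+\tilde z$ for $r>a$. The slowly convergent term is transformed by Green's identity for $Z$ and $\tilde z$,

$$
\omega\langle y_0,\tilde z\rangle_a^R=\langle Z,\varphi\rangle_a^R+\tfrac12\left[r(Z\cdot\tilde z'-Z'\cdot\tilde z)\right]_a^R .
$$

Since $Z'(R)=(0,R^{-2})$, the wall term is $-\tilde z_2(R)/2R+O(R^{-3})$. It cancels the contribution of $\tilde z_2(R)$ to Eq. (26). In the open fluid all terms at infinity vanish for ${\rm Im}\,\omega>0$. We obtain

$$
\begin{aligned}
-\Phi_1&=\omega+\omega\langle y_0,Z\rangle+\frac{\Xi_2(R)}{2R}+\mathcal R+O(\epsilon^3),\\
\mathcal R&=\omega\langle y,z\rangle_0^a-\omega\langle y_0,Z\rangle_0^a+\omega\langle y-y_0,z\rangle_a^R+\langle Z,\varphi\rangle_a^R-\frac a2\left(Z\cdot\tilde z'-Z'\cdot\tilde z\right)_{r=a}.
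\end{aligned} \tag{27}
$$

Each term of $\mathcal R$ is either local or a pairing of the two norms of Sec. IV B. Equations (19), (20) and (24) therefore give $\mathcal R=\omega^2\mathcal R_0+O(\epsilon^{9/4})$, where $\mathcal R_0$ is the static value and is bounded uniformly in $\lambda$.

Undoing Green's identity in the static expression, we find

$$
\mathcal R_0=\lim_{R\to\infty}\left[\langle y,z_0\rangle_0^R-\langle y_0,Z_0\rangle_0^R\right].
$$

Thus $\langle y,z_0\rangle_0^R=\frac12\ln(R/\ell_1)+o(1)$, where $\ln\ell_1=-2\mathcal R_0-\gamma$. With Eq. (16),

$$
-\Phi_1=\omega+\frac{\omega^2}2\left[\ln\frac{2e^{-\gamma}}{|\omega|\ell_1}+\mathcal B\right]+O(\epsilon^{9/4}). \tag{28}
$$

We now return from $L_1$ to $L$. By Eq. (25) and Green's identity, $\langle g,z_0\rangle=\langle\tau,y\rangle=1$. It follows that $z_*=z_0+(1/\Omega-1)\tau$ solves $Lz_*=y$. This proves Eq. (12), with

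$$
\tfrac12\ln(1/\ell)=\tfrac12\ln(1/\ell_1)+1/\Omega-1 . \tag{29}
$$

The same shift $1/\Omega-1$ appears in Eq. (22). Inverting Eq. (28) and restoring units therefore gives the force law

$$
\boxed{\;\tilde m(\omega)=m_c\left[\ln\frac{2e^{-\gamma}c}{|\omega|\ell}+\mathcal B+O\left(|\omega\xi/c|^{1/4}\right)\right].\;} \tag{30}
$$

It holds as $\omega\to0$, uniformly for $0<\lambda\le\Lambda$. In the bucket, $x=|\omega|R/c$ must remain in a compact subset of $(0,\infty)$ that contains no zero of $J_1'$.

For a fixed pin in the open fluid, $m-\tilde m\to0$ as $\omega\to0$. The real part of the dynamical mass is then $m_{\rm TA}$ evaluated at the radius $2e^{-\gamma}c/|\omega|$.

## VI. VORTEX MASS

The uniformity of Eq. (30) allows us to use it at the kelvon frequency, which tends to zero with $\lambda$. We define $\omega_{\rm K}$ as the resonance of the driven vortex, ${\rm Re}(X/F)=0$. By Eq. (11) this condition reads

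$$
{\rm Re}\,\tilde m(\omega_{\rm K})=\frac{\rho\Gamma}{\omega_{\rm K}} . \tag{31}
$$

Simula's formula is thus exact for ${\rm Re}\,\tilde m$ at the kelvon frequency. Equation (30) carries it to other frequencies.

The resonance exists for small $\lambda$; in the bucket we require $\Omega R$ to lie in the allowed range of $x$. Equations (29) and (30) give ${\rm Re}(1/\Phi)=1/\Omega-1/\omega+O(|\ln\omega|)$, which changes sign between $\omega=\Omega-\Omega^{3/2}$ and $\Omega+\Omega^{3/2}$. Any root in this interval may be used, since two roots differ by $O(\Omega^{9/4})$.

Near the core $v=\tau+O(\omega_{\rm K})$. The resonant motion is therefore a rigid orbit of the core, which identifies it as the kelvon.

### A. Open fluid

We eliminate $\ell$ between Eqs. (30) and (31). In reduced units,

$$
\tilde m(\omega)=\frac{2\pi}{\omega_{\rm K}}+\pi\left[\ln\frac{\omega_{\rm K}}{|\omega|}+\frac{i\pi}2\,{\rm sgn}\,\omega\right]+O\left(\omega_{\rm K}^{1/4}+|\omega|^{1/4}\right). \tag{32}
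$$

For $|\omega|\le\omega_{\rm K}^3$, Eq. (11) gives $m-\tilde m=O(\omega_{\rm K})$. This proves Eq. (1).

Together with Eq. (11), Eq. (32) gives the whole low-frequency response without a free parameter. In particular, for $\omega-\omega_{\rm K}=O(\omega_{\rm K}^2)$,

$$
\frac{\omega_{\rm K}^2}{\Phi}=\omega-\omega_{\rm K}+\frac{i\pi}4\omega_{\rm K}^2+O(\omega_{\rm K}^{9/4}). \tag{33}
$$

The kelvon line is Lorentzian with half-width $\Gamma\omega_{\rm K}^2/8c^2$. This agrees with the hydrodynamic rate of sound emission by an orbiting vortex [5,15].

### B. Bucket

In the bucket the kelvon is an undamped mode. With $x_{\rm K}=\omega_{\rm K}R/c$, Eqs. (30) and (31) give

$$
m_{\rm TA}(R)=\frac{\rho\Gamma}{\omega_{\rm K}}+m_c\left[\ln\frac{x_{\rm K}}2+\gamma-\frac\pi2\frac{Y_1'(x_{\rm K})}{J_1'(x_{\rm K})}+O\left((\xi/R)^{1/4}\right)\right]. \tag{34}
$$

For small $x$ we have $\mathcal B=2/x^2+\ln x+O(1)$. The term $2/x^2$ represents the attraction $\rho\Gamma^2X/2\pi R^2$ of the vortex to its image.

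The unpinned vortex of Ref. [11] is covered by Eq. (28), which remains valid for $\lambda=0$ and $x\to0$. In that case $D=\Phi_1$, and its zero lies at

$$
\omega=-\frac{\Gamma}{2\pi R^2}\left[1+O\left((\xi/R)^{1/4}\right)\right].
$$

This reproduces the value $\rho\Gamma/\omega=-2\pi\rho R^2$ found in Ref. [11]. At leading order that value comes entirely from the image force, which is proportional to the displacement. It is not the coefficient of the acceleration. The kelvon formula gives the inertia when the pin dominates the image force, and Eq. (34) supplies the correction for the wall.

## VII. LOWER BOUND ON THE VORTEX MASS

Equation (29) shows that a weak pin makes the vortex arbitrarily heavy. We now show that no pin in our class can make it light. We assume $nh'(n)\le1$ for $n\le1$, meaning that the local speed of sound does not exceed $c$. This holds for the dilute Bose gas and for the polytropes.

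Let $Q_R[w]$ be the quadratic form of $L$ on $r<R$, with its kinetic part written as $\frac12|w'|^2$. We take the trial function

$$
w=\frac f{2r}\,(1,\,1+u),\qquad u=\max\{0,\ln(r/r_1)\}. \tag{35}
$$

By Eq. (25), $z_*-w$ has finite energy and vanishes at infinity. Equation (8) then gives $Q_\infty[z_*-w]\ge0$. Expanding this form, and using $Lz_*=y$ and Eq. (12), we obtain

$$
\ln(R/\ell)\ge4\langle y,w\rangle_0^R-2Q_R[w]+o(1). \tag{36}
$$

The first term is

$$
4\langle y,w\rangle_0^R=\int_0^R\left[\frac{2n}r+n'(1+u)\right]dr .
$$

For the second, write $w=f(a_1,a_2)$ and eliminate $W$ with Eq. (4). This gives

$$
2Q_R=\int_0^R\left\{n\left[a_1'^2+a_2'^2+\frac{a_1^2+a_2^2-4a_1a_2}{r^2}\right]+4n^2h'a_1^2\right\}r\,dr+\left[rff'(a_1^2+a_2^2)\right]_0^R . \tag{37}
$$

The boundary term is $-\frac12f'(0)^2+o(1)$, and dropping it only weakens Eq. (36). The last term of the integrand contributes $n^2h'/r\le n/r$.

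The square bracket in the integrand, multiplied by $r$, vanishes for $r<r_1$. For $r>r_1$ it equals $(2u^2-2u-1)/4r^3$. It is therefore $-H'$, where

$$
H=\frac{2u^2-1}{8\max(r,r_1)^2}.
$$

Collecting terms and integrating by parts,

$$
\begin{aligned}
\ln(R/\ell)&\ge\int_0^R\left[\frac nr+n'(1+u)+nH'\right]dr+o(1)\\
&=\ln R+\int_0^\infty n'\left[1+u-\ln r-H\right]dr+o(1).
\end{aligned} \tag{38}
$$

The pin now appears only through $n'\,dr$, which is a probability measure by Eq. (5). The last integral is thus at least the infimum of its bracket.

We have $u-\ln r\ge-\ln r_1$. The function $(u^2-\frac12)e^{-2u}$ has its maximum over $u\ge0$ at $u=(1+\sqrt3)/2$, where it is less than $0.089$. Hence $H<0.089/4r_1^2$. Choosing $r_1=1/5$,

$$
\ln(\xi/\ell)\ge1+\ln5-\tfrac{25}4(0.089)>2.05 . \tag{39}
$$

This proves Eq. (2) for every shape $U$ and strength $\lambda$.

For the dilute Bose gas the energy of a free vortex is $m_cc^2\ln(1.464\sqrt2\,R/\xi)$ [16]. Popov's mass is therefore $m_c[\ln(R/\xi)+0.73]$. The mass measured with any of these pins exceeds it by more than $1.3\,m_c$.

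## VIII. EXPERIMENTAL PROSPECTS

A repulsive laser beam at the centre of a box trap provides the pin. The kelvon frequency can be measured by displacing the beam slightly and recording the orbit of the core. The force follows from density images and the known beam profile through Eq. (9).

Once $\omega_{\rm K}$ is known, Eqs. (11), (30) and (31) predict $X/F$ at other low frequencies with no fitting parameter. Beams of different shapes, tuned to the same $\omega_{\rm K}$, should give the same response. The corrections to Simula's formula have the relative scale $m_c\omega_{\rm K}/\rho\Gamma=\omega_{\rm K}\xi/2c$.

For linear response the excursion of the core must remain well below $\xi$. A quantitative comparison in a box trap should also allow for the healing layer of a real wall, which our idealised wall omits.

## IX. CONCLUSIONS

The low-frequency force on a pinned vortex depends on the pin through the single length $\ell$, as expressed by Eq. (30). For weak pins the kelvon frequency determines this length, so the ambiguity found by Thouless and Anglin is removed by one spectroscopic measurement. Simula's formula is the leading term of the resulting mass, and Eqs. (1) and (34) complete it up to a vanishing error. At any pinning strength the mass obeys the bound (2).

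These results concern the linear response of a straight vortex in zero-temperature mean-field theory, with an axisymmetric repulsive pin that decreases outward. They do not include thermal atoms or the core fermions responsible for the Kopnin mass. We have not evaluated the constants in the error terms, and we do not claim that the exponent $1/4$ or the number $2.05$ is optimal.

## APPENDIX: VORTEX PROFILE

The properties (5) are classical for the unpinned Gross–Pitaevskii vortex [17]. We verify them for the present model.

*Existence.* The constant 1 is a supersolution of Eq. (4). For small $\delta>0$, let $\kappa_\delta$ be the bounded increasing solution of $\kappa''=2[h(\kappa^2)+\delta]\kappa$ with $\kappa(0)=0$. Its limit at infinity tends to 1 as $\delta\to0$.

If $r_0$ lies outside the pin and $2\delta r_0^2\ge1$, then $\kappa_\delta(r-r_0)$, extended by zero, is a subsolution for every $\lambda$. Monotone iteration gives a maximal solution $0<f<1$ above all these subsolutions. Hence $f\to1$ uniformly in $\lambda$. The centrifugal term makes $f$ vanish linearly at the origin.

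*Asymptotics.* At large $r$, the difference $d=f-1+1/4r^2$ obeys $-\frac12\nabla^2d+[2+o(1)]d=O(r^{-4})$. Comparison with $Cr^{-4}$ gives $d=O(r^{-4})$, and hence $W=O(r^{-4})$. Integrating $(rf')'=2rWf$ from infinity gives $f'=O(r^{-3})$.

*Monotonicity.* Suppose that $r_2$ is the first zero of $f'$. There $W\le0$ and $W'<0$, so $f$ decreases just beyond $r_2$. While $f$ decreases, $W$ decreases and stays negative, so $(rf')'<0$. Then $f$ decreases for all larger $r$, which contradicts $f\to1$.

*Continuity.* Let $0<\tilde f\le f$ be another solution tending to 1. Then

$$
\left[r(\tilde ff'-f\tilde f')\right]'=2rf\tilde f\left[h(f^2)-h(\tilde f^2)\right]\ge0 .
$$

The bracket on the left vanishes at both ends, so $\tilde f=f$. Uniqueness and the uniform bounds imply that $f$ and $f'$ are continuous in $\lambda$.
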